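\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hC}{\widehat C}

\title{Countably complete ultrafilters after the Magidor iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V[G]$ be obtained by the Magidor iteration of Prikry forcings at all measurable cardinals below $\kappa$. Assuming $\mathrm{GCH}_{\le\kappa}$, Kaplan classified the normal measures $W$ on $\kappa$ in $V[G]$ and showed that $j_W\res V$ is an iteration by normal measures. We remove the GCH assumption and treat all countably complete ultrafilters on all sets. Each is isomorphic to an explicit extension of an ultrafilter $U\in V$, and $j_W\res V$ is $j_U$ followed by an iteration by normal measures. Under GCH, the same holds for the Magidor iteration on an arbitrary set of measurable cardinals.
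\end{abstract}

\section{Introduction}

Let $\Delta$ be a set of measurable cardinals. Let $P$ be a Magidor (full support) iteration \cite{Ma} which at each $\alpha\in\Delta$ uses Prikry forcing with an arbitrary normal measure $D_\alpha\in V[G_\alpha]$. Let $G\subseteq P$ be generic.

An \emph{iteration by normal measures} is a linear iterated ultrapower, with direct limits at limit stages, in which each step uses a normal measure belonging to the current model. As in \cite{Ka}, the sequence of measures is not required to belong to $V$. For $U\in V$ we write $j_U:V\to M_U$ for the ultrapower of $V$. For $W\in V[G]$, $j_W$ is the ultrapower embedding of $V[G]$.

\subsection*{Previous results}

Let $\kappa$ be a measurable limit of measurables, and let $\Delta$ consist of all measurables below $\kappa$. Ben-Neria \cite{BN} defined a map $U\mapsto U^\times$ from normal measures on $\kappa$ in $V$ to normal measures on $\kappa$ in $V[G]$. He proved that it is a bijection when $V$ is the core model below $0^{\P}$. Kaplan \cite{Ka} proved this assuming only $\mathrm{GCH}_{\le\kappa}$. Under the same assumption he proved that $j_W\res V$ is an iteration by normal measures for each normal measure $W$ on $\kappa$, and he gave a sufficient condition for it to be definable in $V$. See \cite{AKP} for a recent account of applications. Kaplan's proof that $W\cap V\in V$ uses GCH, through the work of Gitik and Kaplan on fresh sets \cite{GK1}, which is continued in \cite{GK3}.

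Benhamou and Goldberg \cite{BG} went beyond normal measures when $\Delta\subseteq\kappa$ is \emph{discrete}, that is, contains none of its limit points. Suppose $U\in V$ is a $\kappa$-complete ultrafilter on $\kappa$ that factors into a finite iteration of normal measures. They classified its countably complete extensions $W$ and showed that there are at most countably many. They also showed that $j_W\res V$ is $j_U$ followed by a finite external iteration and then an internal iteration, both by normal measures.

\subsection*{New results}

Let $\cl(\Delta)$ be $\Delta$ together with its limit points. For uncountable cardinals $\delta,\rho$, consider the following hypothesis on $V$:
\[
(*)_{\delta,\rho}\qquad 2^\lambda=\lambda^+\ \text{ for every }\lambda\in\cl(\Delta)\text{ with }\delta<\lambda\le\rho .
\]
It is \emph{vacuous} if $\Delta\subseteq\delta$, and also if $\delta=\rho$. In Theorems A--C the set $\Delta$ is arbitrary.

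\begin{mainthm}\label{A}
Assume $(*)_{\delta,\rho}$. Let $W\in V[G]$ be a $\delta$-complete ultrafilter on a set $X\in V$ with $|X|\le\rho$. Then $W\cap V\in V$. Moreover, there is a $\delta$-complete ultrafilter $U\in V$, on a set of size at most $\rho$, such that
\[ j_W\res V=i\circ j_U, \]
where $i$ is an iteration of $M_U$ by normal measures.
\end{mainthm}

In Section~\ref{s:class} we define, explicitly from $G$, an extension $U^\sigma$ of $U$. It is defined for each ``$\Delta$-small'' ultrafilter $U\in V$ and each ``admissible'' finite stem $\sigma$ of $j_U(P)$.

\begin{mainthm}\label{B}
Assume $(*)_{\delta,\rho}$, and consider ultrafilters on sets of size at most $\rho$.
\begin{enumerate}
\item Up to Rudin--Keisler isomorphism, the $\delta$-complete ultrafilters of $V[G]$ are exactly the $U^\sigma$ with $U\in V$ $\delta$-complete and $\Delta$-small and $\sigma$ admissible.
\item A $\delta$-complete ultrafilter $U\in V$ has a $\delta$-complete extension in $V[G]$ if and only if $j_U(\alpha)=\alpha$ for all $\alpha\in\Delta$.
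\end{enumerate}
\end{mainthm}

\begin{mainthm}[ZFC]\label{C}
For every $\kappa\notin\Delta$, the map $U\mapsto U^\times$ is a bijection between the normal measures on $\kappa$ in $V$ and those in $V[G]$. The embedding $j_{U^\times}\res V$ is an iteration of $V$ by normal measures whose first step is $U$.
\end{mainthm}

Theorem~\ref{C} removes GCH from both main theorems of \cite{Ka}. In the setting of that paper, Theorems~\ref{A} and~\ref{B} need no cardinal arithmetic either.

\begin{cor}[ZFC]
If $\Delta$ is the set of all measurables below $\kappa$, then the conclusions of Theorems~\ref{A} and~\ref{B}(1), with $\delta=\kappa$, apply to every countably complete ultrafilter of $V[G]$.
\end{cor}

\begin{proof}
By Theorem~\ref{A} with $\delta=\rho$, a cardinal measurable in $V[G]$ is measurable in $V$. So $V[G]$ has no measurables below $\kappa$, and its countably complete ultrafilters are $\kappa$-complete. Finally, $(*)_{\kappa,\rho}$ is vacuous for all $\rho$.
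\end{proof}

Proposition~\ref{definable} gives an analogue of Kaplan's definability criterion for all these ultrafilters. We also show that the countable bound of \cite{BG} can fail for general ultrafilters, as badly as possible.

\begin{mainthm}\label{D}
Suppose $\kappa$ is measurable and every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Suppose $\Delta\subseteq\kappa$ is unbounded and discrete, and each $D_\alpha$ is generated by $U_\alpha$, where $\langle U_\alpha:\alpha\in\Delta\rangle\in V$ is a sequence of normal measures. Then some $\kappa$-complete ultrafilter on $\kappa$ in $V$ has $2^{2^\kappa}$ many $\kappa$-complete extensions in $V[G]$.
\end{mainthm}

The factor $j_U$ in Theorem~\ref{A} cannot be dropped. If $\Delta\subseteq\kappa$ and $V$ has a uniform $\kappa$-complete ultrafilter on $\kappa^+$, then by Theorem~\ref{B} so does $V[G]$. Its embedding is discontinuous at $\kappa^+$, whereas every iteration of $V$ by normal measures is continuous there. We do not know whether $(*)_{\delta,\rho}$ is needed when $\Delta$ meets $(\delta,\rho]$.

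\subsection*{Method}

A sequence of measure one sets misses only finitely many Prikry points, which we call its \emph{errors}. Let $j_W:V[G]\to M[H]$. We show that $j_W[V]$, $[\id]_W$ and finitely many further points generate an elementary submodel of $M$ that is closed under errors (Section~\ref{s:finite}). We then show that $M$ is an iterate of any such submodel (Section~\ref{s:hulls}).

The idea of following the critical points of successive factor maps comes from \cite{GK2,Ka}. The ordinal $\eta$ and the first two claims in the proof of Proposition~\ref{normal} adapt arguments of \cite{BN,Ka}. We use no theorem of these papers.

\section{The forcing}

We use Magidor's presentation, in which stems belong to $V$. It is dense in the presentation where stems are names (see \cite[\S2]{BG}). Stronger conditions are smaller.

A \emph{point} is a pair $(\alpha,\nu)$ with $\alpha\in\Delta$ and $\nu<\alpha$. Its \emph{coordinate} is $\alpha$ and its \emph{value} is $\nu$. A \emph{stem} is a finite set $s$ of points. Its \emph{support} is its set of coordinates, and $s_\alpha=\{\nu:(\alpha,\nu)\in s\}$. Let $S_\theta$ be the set of stems with support contained in $\theta$, and let $P_\theta$ be the iteration on $\Delta\cap\theta$.

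A \emph{constraint} is a sequence $A=\langle A_\alpha:\alpha\in\Delta\rangle$, where $A_\alpha$ is a nice $P_\alpha$-name with $\Vdash A_\alpha\in\dot D_\alpha$. We say that $B\subseteq A$ at $\alpha$ if $\Vdash B_\alpha\subseteq A_\alpha$. Operations on names are understood up to equivalence with nice names. When we define a constraint only at some coordinates, we put $A_\alpha=\check\alpha$ at the others. A family of at most $\nu$ constraints can be intersected at all coordinates above $\nu$.

A condition is a pair $(s,A)$ of a stem and a constraint. We have $(t,B)\le(s,A)$ if, for every $\alpha\in\Delta$, $t_\alpha$ end-extends $s_\alpha$ and
\[(t,B)\res\alpha\Vdash B_\alpha\cup(t_\alpha\setminus s_\alpha)\subseteq A_\alpha .\]
The extension is \emph{direct} if $t=s$. A set of conditions is \emph{$*$-dense} if it contains a direct extension of every condition. Conditions with the same stem have a common direct extension.

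Let $C$ be the union of the stems of conditions in $G$, so that $C_\alpha$ is the Prikry sequence at $\alpha$. A stem $s$ is \emph{initial} if each $s_\alpha$ is an initial segment of $C_\alpha$. The set of \emph{errors} of a constraint $A$ is
\[\Err(A)=\{(\alpha,\nu)\in C:\nu\notin A_\alpha^{G_\alpha}\}.\]
Let $R^\nu$ be the constraint with $R^\nu_\alpha=\alpha\setminus(\nu+1)$ for $\alpha>\nu$. Thus
\begin{equation}\label{R}
\Err(R^\nu)=\{(\alpha,\nu')\in C:\nu'\le\nu<\alpha\}.
\end{equation}

We use the following facts. The first is standard \cite{Ma}, \cite[\S6]{Gi}, and the others follow from it.

\medskip\noindent\textbf{(P1)} Over $V[G_\theta]$, the remaining forcing is the tail iteration on $\Delta\setminus\theta$. Every statement is decided by a direct extension of any given tail condition (the Prikry property). Fewer than $\min(\Delta\setminus\theta)$ tail conditions with the same stem have a common direct extension. Hence the tail adds no bounded subsets of $\min(\Delta\setminus\theta)$. Also, if $\tau$ names an ordinal below a fixed $\nu<\min(\Delta\setminus\theta)$, then the conditions forcing $\tau$ to equal some $P_\theta$-name are $*$-dense in $P$.

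\medskip\noindent\textbf{(P2)} For infinite $\theta$ we have $|S_{\theta+1}|\le|\theta|$. So $P_{\theta+1}$ is $|\theta|^+$-c.c.\ and, by induction, has size at most $2^{|\theta|}$. With (P1) this shows that cardinals are preserved, and that each $\lambda\in\cl(\Delta)$ remains a strong limit with the same value of $2^\lambda$. Also $P_\theta\in V_\kappa$ for inaccessible $\kappa>\theta$.

\medskip\noindent\textbf{(P3)} For a $P_\theta$-name $\tau$ and $s\in S_\theta$, there is at most one $y\in V$ such that some condition with stem $s$ forces $\tau=\check y$. Call it $v(\tau,s)$. If $\tau^G\in V$, then $\tau^G=v(\tau,s)$ for some $s\in S_\theta$.

\medskip\noindent\textbf{(P4)} $\Err(A)$ is finite. A condition $(s,A)$ is in $G$ if and only if $s$ is initial and $\Err(A)\subseteq s$. For each $p$, the conditions that extend $p$ or are incompatible with $p$ are $*$-dense.

\begin{proof}
If $(t,B)\in G$, then clearly $t$ is initial and $\Err(B)\subseteq t$. Densely many $(t,B)$ have $B\subseteq A$ everywhere, so $\Err(A)$ is finite.

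Let $p=(s,A)$ and $(t,B)$ be given. If some $t_\alpha$ does not end-extend $s_\alpha$, removing $s_\alpha$ from $B_\alpha$ makes $(t,B)$ incompatible with $p$. Otherwise, shrink $B$ so that $B\subseteq A$ everywhere and $(t,B)\res\alpha$ decides ``$t_\alpha\setminus s_\alpha\subseteq A_\alpha$'' for each $\alpha$ in the support of $t$. The result extends $p$ if all decisions are positive, and is incompatible with $p$ otherwise.

If $s$ is initial and $\Err(A)\subseteq s$, take such a $(t,B)\in G$ with $t\supseteq s$. All decisions are positive, so $p\in G$.
\end{proof}

\noindent\textbf{(P5)} Let $\tau$ name an ordinal below $\beta$. Every condition $(s,A)$ has a direct extension which, for some $P_\beta$-name $\tau'$ for an ordinal, forces
\[
\tau=\tau'\quad\text{if }\beta\notin\Delta,\qquad\qquad
\tau<\min(\dot C_\beta\setminus s_\beta)\rightarrow\tau=\tau'\quad\text{if }\beta\in\Delta .
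\]

\begin{proof}
By (P1) we may assume that $\tau$ is a $P_{\beta+1}$-name, which settles the first case. For the second, work in $V[G_\beta]$. For each $\nu<\beta$ above $s_\beta$, choose $A^\nu\in D_\beta$ and $h(\nu)\le\nu$ such that $(s_\beta\cup\{\nu\},A^\nu)$ forces $\min(\tau,\nu)=h(\nu)$. On a set in $D_\beta$, $h$ is the identity or is constant. Intersect $A_\beta$ with this set and with the diagonal intersection of the $A^\nu$. Let $\tau'$ name the constant, or $0$ if $h$ is the identity.
\end{proof}

The next lemma appears in \cite{Ka,GK3}, where GCH is a standing assumption, so we include a proof.

\begin{lemma}\label{bound}
Let $\beta$ be regular and uncountable, and let $\tau$ be a $P_\beta$-name for an element of $V$. The conditions forcing $\tau\in\check Y$ for some $Y$ with $|Y|<\beta$ are $*$-dense in $P_\beta$.
\end{lemma}

\begin{proof}
If $\Delta\cap\beta$ is bounded in $\beta$, use (P3). Otherwise $\beta$ is inaccessible, and by (P3) it suffices to bound a name $\tau$ for an ordinal below $\beta$. Say that a condition \emph{bounds} $\tau$ if it forces $\tau<\xi$ for some $\xi<\beta$. Call $\gamma<\beta$ \emph{good} if, in $V[G_\gamma]$, some tail condition with empty stem bounds $\tau$.

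Define a constraint $B$ as follows. Work in $V[G_\alpha]$, where $\alpha\in\Delta\cap\beta$. As $\beta$ is still regular, there is $\xi_\alpha<\beta$ such that, for every finite $w\subseteq\alpha$, if some tail condition with stem $\{\alpha\}\times w$ bounds $\tau$, then one with that stem forces $\tau<\xi_\alpha$. If $\alpha$ is not good, the Prikry property gives a tail condition $r^\alpha$ with empty stem forcing $\tau\ge\xi_\alpha$. Let $B_\alpha$ name the measure one set of $r^\alpha$ at $\alpha$, or $\alpha$ itself if $\alpha$ is good.

Let $u\in S_{\gamma_0}$ with $\gamma_0<\beta$, and suppose $(u,B)\in G_\beta$. We claim that $\gamma_0$ is good. Some condition in $G_\beta$ decides $\tau$, so there is a least good $\gamma\ge\gamma_0$. There is then $q\in P_\beta$ which bounds $\tau$, has stem in $S_\gamma$, and satisfies $q\res\gamma\in G_\gamma$.

If the stem of $q$ is in $S_{\gamma_0}$, then $\gamma_0$ is good. Otherwise let $\alpha\in[\gamma_0,\gamma)$ be its largest coordinate. Then $\alpha$ is not good, and the tail of $q$ from $\alpha$ has stem $\{\alpha\}\times w$ with $w\subseteq C_\alpha\subseteq B_\alpha^{G_\alpha}$. So some tail condition with this stem forces $\tau<\xi_\alpha$. It is compatible with $r^\alpha$, a contradiction.

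Thus $(u,B)\res\gamma_0$ forces that $\gamma_0$ is good. Append to it a name for a witnessing tail condition. Since $|P_{\gamma_0}|<\beta$, the result bounds $\tau$, and its stem is $u$.
\end{proof}

\section{Restrictions of ultrafilters belong to the ground model}

We start with a standard observation on indecomposability.

\begin{lemma}\label{indec}
Let $U$ be a countably complete ultrafilter on $X$, and let $\lambda>\omega$ be a strong limit cardinal of cofinality $\omega$. Consider the statements:
\begin{enumerate}
\item[(a)] $j_U(\lambda)=\lambda$;
\item[(b)] every function $X\to\lambda^+$ is bounded on a set in $U$;
\item[(c)] every function from $X$ to a set of size $2^\lambda$ takes fewer than $\lambda$ values on a set in $U$.
\end{enumerate}
Then (c) implies (a), and (a) implies (b). If $2^\lambda=\lambda^+$, then (b) implies (c).
\end{lemma}

\begin{proof}
If (a) fails, then $j_U(\xi)\ge\lambda$ for some $\xi<\lambda$, since $j_U$ is continuous at $\lambda$. Take $\lambda$ many functions $X\to\xi$ that are distinct modulo $U$, and combine them into one function $X\to{}^\lambda\xi$. If it took only $\nu<\lambda$ values on a set in $U$, the original functions would have at most $|\xi|^\nu<\lambda$ restrictions to that set. So (c) fails.

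If (a) holds, then $j_U(\lambda^+)=\lambda^+$, which gives (b). By (b), a function into $\lambda^+$ takes at most $\lambda$ values on a set in $U$. By countable completeness it takes fewer than $\lambda$ values on a set in $U$.
\end{proof}

\begin{lemma}\label{small}
Let $W$ and $X$ be as in Theorem~\ref{A}, and assume $(*)_{\delta,\rho}$. Suppose $\lambda\in\cl(\Delta)$ has cofinality $\omega$ in $V[G]$. Then $j_W(\lambda)=\lambda$. For every $g\in V$ from $X$ to a set of size at most $2^\lambda$, there is $Z\in V$ with $|Z|<\lambda$ and $g^{-1}[Z]\in W$.
\end{lemma}

\begin{proof}
We first verify (c) of Lemma~\ref{indec} for $W$ in $V[G]$. It is trivial if $\lambda>\rho$ or $W$ is principal. If $\lambda\le\delta$, the completeness of a nonprincipal $W$ is a measurable cardinal above $\lambda$, hence above $2^\lambda$. So assume $\delta<\lambda\le\rho$. Then $2^\lambda=\lambda^+$ in $V[G]$.

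Suppose first that $\lambda\in\Delta$. We prove (b) by an Ulam matrix argument (compare \cite{KP}). Suppose $f:X\to\lambda^+$ is unbounded on every set in $W$. Fix in $V$ injections $h_\xi:\xi\to\lambda$ for $\xi<\lambda^+$. By countable completeness, for each $\zeta<\lambda^+$ there is $\nu_\zeta<\lambda$ with
\[Y_\zeta=\{x: \zeta<f(x)\text{ and }h_{f(x)}(\zeta)<\nu_\zeta\}\in W.\]
Choose $\xi<\lambda^+$ and $T\subseteq\xi$ of size $\lambda$ on which $\nu_\zeta$ has a constant value $\nu$. If $c\subseteq T$ is countable and $x\in\bigcap_{\zeta\in c}Y_\zeta$, then $c\subseteq\xi\cap h_{f(x)}^{-1}[\nu]$. This last set lies in $V$ and has size at most $|\nu|$.

Since $\lambda$ is inaccessible in $V$, there are at most $\lambda$ such subsets of $\xi$ in $V$. Each has fewer than $\lambda$ countable subsets in $V[G]$. Hence $\lambda^{\aleph_0}\le\lambda$ in $V[G]$, contradicting K\"onig's theorem.

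So (c), and hence (a), holds at every member of $\Delta$. If $\lambda$ is a limit point of $\Delta$ of cofinality $\omega$, continuity gives $j_W(\lambda)=\lambda$, and (c) follows from Lemma~\ref{indec}.

Now let $g\in V$, without loss of generality with values in the ordinal $2^\lambda$. By (c) and (P1), $g$ maps a set in $W$ into the range of a function $\dot h^{G}$ with domain some $\nu<\lambda$, where $\dot h$ is a $P_{\lambda+1}$-name. In $V$, enumerate $S_{\lambda+1}$ as $\langle s^\zeta:\zeta<\lambda\rangle$. For $\xi<\lambda$ put
\[Z_\xi=\{v(\dot h(\iota),s^\zeta):\iota<\nu,\ \zeta<\xi\}\in V.\]
These sets increase with $\xi$, have size less than $\lambda$, and cover the range of $\dot h^G$. Since $\lambda$ has cofinality $\omega$, some $g^{-1}[Z_\xi]$ is in $W$.
\end{proof}

\begin{thm}\label{restrict}
Under the hypotheses of Theorem~\ref{A}, $W\cap V\in V$.
\end{thm}

\begin{proof}
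We use induction on the order type of $\Delta$, for all $\delta,\rho,G,W$ at once. The case $\Delta=\emptyset$ is trivial. Let $\lambda=\sup\Delta$. Choose a name $\dot W$ for $W$ which every condition forces to be a $\delta$-complete ultrafilter on $X$. For a stem $s$, define in $V$
\[U_s=\{Y\subseteq X:\text{some condition with stem $s$ forces }\check Y\in\dot W\}.\]
By the Prikry property, $U_s$ is an ultrafilter.

\medskip\noindent\emph{Case 1: $\lambda$ has uncountable cofinality in $V[G]$.}
For $\gamma<\lambda$, define in $V[G_\gamma]$
\[W_\gamma=\{Y\subseteq X:\text{some tail condition with empty stem forces }\check Y\in\dot W\}.\]
By (P1) this is a $\delta'$-complete ultrafilter, where $\delta'=\min(\delta,\min(\Delta\setminus\gamma))$. The hypothesis $(*)_{\delta',\rho}$ holds for $\Delta\cap\gamma$: it is inherited if $\delta'=\delta$ and vacuous otherwise. So $W_\gamma\cap V\in V$ by induction.

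For each limit $\gamma<\lambda$, choose $p_\gamma\in G_\gamma$ deciding the value of $\dot W_\gamma\cap V$. By Fodor's lemma in $V[G]$, there is $\gamma_0<\lambda$ such that the stem of $p_\gamma$ is in $S_{\gamma_0}$ for unboundedly many $\gamma>\gamma_0$.

Fix such a $\gamma$ and let $Y\in W_\gamma\cap V$. Then $p_\gamma$, followed by a suitable tail with empty stem, forces $\check Y\in\dot W$. This condition witnesses $Y\in W_{\gamma_0}$. Hence $W_\gamma\cap V=W_{\gamma_0}\cap V$. Each $Y\in W\cap V$ belongs to $W_\gamma$ for all large $\gamma$, because stems are finite. So $W\cap V=W_{\gamma_0}\cap V\in V$.

\medskip\noindent\emph{Case 2: $\lambda$ has cofinality $\omega$ in $V[G]$.}
In $V$, choose $Y_{s,t}\in U_s\setminus U_t$ for every pair of stems with $U_s\ne U_t$, and put $g(x)=\{(s,t):x\in Y_{s,t}\}$. There are $\lambda$ stems, so Lemma~\ref{small} gives $Z\subseteq\operatorname{ran}g$ in $V$ with $|Z|<\lambda$ and $g^{-1}[Z]\in W$.

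Take $\alpha\in\Delta$ above $|Z|$. By (P1) the ultrafilter $g_*W$ on $Z$ belongs to $V[G_\alpha]$, so $g_*W\cap V\in V$ by induction. Therefore
\[T=\{(s,t):Y_{s,t}\in W\}=\bigl\{(s,t):\{z\in Z:(s,t)\in z\}\in g_*W\bigr\}\]
belongs to $V$. Let $p\in G$ decide the value of $T$, and let $s$ be its stem.

If $q\le p$ has stem $t$, then $U_t=U_s$. For otherwise $p$ decides ``$\check Y_{s,t}\in\dot W$'' and $q$ decides it in the same way, contradicting $Y_{s,t}\in U_s\setminus U_t$. It follows that $W\cap V\subseteq U_s$, and so $W\cap V=U_s$.
\end{proof}

\section{Finitely many errors suffice}\label{s:finite}

Assume the hypotheses of Theorem~\ref{A}. Let $j=j_W:V[G]\to M[H]$, where $M=\bigcup_\xi j(V_\xi)$ and $H=j(G)$. Put $a=[\id]_W$ and $\hC=j(C)$. For $x\in M$ let
\[N(x)=\{j(f)(x):f\in V\text{ is a function and }x\in j(\operatorname{dom}f)\}\prec M.\]
Errors of constraints of $j(P)$ are computed from $H$, so they lie in $\hC$. Since $\Err(A)$ and $C_\alpha$ are countable,
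\begin{equation}\label{old}
\Err(j(A))=j[\Err(A)]\subseteq j[C]\quad\text{and}\quad\hC_{j(\alpha)}=j[C_\alpha]
\end{equation}
for all constraints $A\in V$ and all $\alpha\in\Delta$.

\begin{prop}\label{finite}
There is a finite $s\subseteq\hC\setminus j[C]$, with $s\in j(S_{\rho+1})$, such that $\Err(B)\subseteq s\cup j[C]$ for every constraint $B\in N(a,s)$.
\end{prop}

\begin{proof}
Call $x$ a \emph{seed} if $x\in j(Z)$ for some $Z\in V$ with $|Z|\le\rho$. By Theorem~\ref{restrict}, the $V$-ultrafilter on $Z$ derived from a seed belongs to $V$. We prove the following by induction on $\theta\le\rho+1$.

\begin{quote}
For every seed $x$ there is a finite $s\subseteq\hC$ in $j(S_\theta)$ such that, for each constraint $B\in N(x,s)$, all errors of $B$ with coordinate below $j(\theta)$ lie in $s\cup j[C]$.
\end{quote}

This is trivial if $\Delta\cap\theta=\emptyset$. If $\Delta\cap\theta$ has a maximum $\alpha$, it follows from the statement for $\alpha$ and \eqref{old}. So we may assume that $\theta$ is a limit point of $\Delta$. Fix a seed $x\in j(Z)$. Put $\theta^*=\sup j[\theta]$ and $I=[\theta^*,j(\theta))$.

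\medskip\noindent\emph{Step 1. There is a finite $t\subseteq\hC$ with support in $I$ that contains every error with coordinate in $I$ of every constraint in $N(x,t)$.}

If $\theta$ has cofinality $\omega$ in $V[G]$, then $I=\emptyset$. Assume otherwise, so that $\theta\notin\Delta$. Let $\Phi\in V$ be the set of functions from $S_\theta$ to the constraints of $P_\theta$. Then $|\Phi|\le2^\theta$. The ultrafilter derived from $x$ is in $V$, so there is a set $T\in V$ of functions $Z\to\Phi$ such that $f\mapsto j(f)(x)$ is a bijection from $T$ onto $N(x)\cap j(\Phi)$.

For any $\alpha\in\Delta$ above $\theta$, Lemma~\ref{small} gives $|T|\le|j(2^\theta)|<j(\alpha)=\alpha$. By (P1), every $\omega$-sequence from $T$ in $V[G]$ therefore lies in $V[G_\theta]$. By (P3) its terms are determined by countably many stems, and these all lie in one $S_\gamma$ with $\gamma<\theta$. So the range of the sequence is contained in some $Y\subseteq T$ with $Y\in V$ and $|Y|<\theta$.

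Suppose there is no $t$ as required. Starting from $t_0=\emptyset$, choose $f_n\in T$ and $t_{n+1}\supsetneq t_n$ such that $t_{n+1}$ adds to $t_n$ one error of $j(f_n)(x)(t_n)$ with coordinate in $I$. Cover $\{f_n:n<\omega\}$ by a set $Y$ as above.

In $M$, the set $j(Y)$ has size less than $\theta^*$. Hence the following requirement on $(w,B)\in j(P_\theta)$ defines a dense set in $M$:
\[B\subseteq f(x)(t')\text{ at all coordinates in $I$, for all $f\in j(Y)$ and all $t'\subseteq w$.}\]
Take such a condition in $H_{j(\theta)}$. If $t_n\subseteq w$, then the new point of $t_{n+1}$ is an error of $B$, so it lies in $w$. Thus every $t_n$ is contained in the finite set $w$, a contradiction.

\medskip
Fix $t$ as in Step 1. Let $U'\in V$ be the ultrafilter on $Z'=Z\times S_\theta$ derived from $(x,t)$.

\medskip\noindent\emph{Step 2. There is an infinite cardinal $\nu<\theta$, not in $\Delta$, such that every $g\in V$ from $Z'$ to a set of size less than $\theta$ takes at most $\nu$ values on a set in $U'$.}

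This is clear if $\theta\le\delta$. Suppose $\theta>\delta$ and there is no such $\nu$. In $V$, choose increasing $\alpha_n\in\Delta\cap(\delta,\theta)$ and functions $g_n:Z'\to\alpha_{n+1}$ such that $g_n$ takes more than $\alpha_n$ values on every set in $U'$.

Let $\lambda=\sup_n\alpha_n$. Then $2^\lambda=\lambda^+$ by $(*)_{\delta,\rho}$, and $j_{U'}(\lambda)\le j(\lambda)=\lambda$ by Lemma~\ref{small}. By Lemma~\ref{indec} in $V$, the function $z\mapsto\langle g_n(z):n<\omega\rangle$ takes fewer than $\lambda$ values on a set in $U'$. This contradicts the choice of $g_n$ for large $n$.

\medskip\noindent\emph{Step 3.}
Apply the induction hypothesis at $\nu$ to the seed $(x,t)$, obtaining $u\in j(S_\nu)$. Put $s=t\cup u$, so that $N(x,s)=N(x,t,u)$. Let $B$ be a constraint in this hull. Its errors with coordinate below $j(\nu)$ lie in $u\cup j[C]$, and $j(\nu)\notin j(\Delta)$.

Write $B=h(u)$, where $h\in N(x,t)$ maps $j(S_\nu)$ to constraints. Intersect the values of $h$ above $j(\nu)$ to get $B'\in N(x,t)$. An error of $B$ with coordinate $\gamma>j(\nu)$ is an error of $B'$. If $\gamma\in I$, it lies in $t$ by Step 1.

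If instead $\gamma<j(\xi)$ with $\xi<\theta$, Step 2 gives a set $Y\in V$ of at most $\nu$ constraints of $P_\xi$ with $B'\res j(\xi)\in j(Y)$. Let $A$ be their intersection above $\nu$. Our error is an error of $j(A)$, so it lies in $j[C]$. This completes the induction.

\medskip
Finally take $\theta=\rho+1$ and $x=a$, and discard from $s$ the points of $j[C]$. A constraint in $N(a,s)$ belongs to $j(Y)$ for a set $Y\in V$ of at most $\rho$ constraints. Intersecting these above $\rho$ and using \eqref{old}, we see that its errors with coordinate above $j(\rho)$ also lie in $j[C]$.
\end{proof}

\section{Submodels closed under errors}\label{s:hulls}

In Lemmas~\ref{meet}--\ref{step} and Theorem~\ref{hull}, $M$ is a transitive model of ZFC and $H$ is $M$-generic for a Magidor iteration in $M$. There the symbols $P,\Delta,D_\alpha,C$ refer to that iteration and to $H$. We consider submodels $N\prec M$ that have the iteration as an element.

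Call $N$ \emph{closed} if $\Err(B)\subseteq N$ for every constraint $B\in N$. Call $N$ \emph{generating} if every element of $M$ is $\tau^H$ for some name $\tau\in N$. In our applications each submodel is the hull of $j[V]$ and a set of parameters, so the arguments can be formalized in $V[G]$.

\begin{lemma}\label{meet}
Let $N$ be closed, let $\mathcal D\in N$ be $*$-dense, and let $t\in N$ be an initial stem. Then $\mathcal D\cap N\cap H$ contains a condition whose stem includes $t$.
\end{lemma}

\begin{proof}
Choose in $N$ a function $u\mapsto A^u$ with $(u,A^u)\in\mathcal D$ for every stem $u$. Obtain $B^u$ from $A^u$ by removing all ordinals $\le\max u_\alpha$ at each $\alpha$ in the support of $u$. Put $u_0=t$ and $u_{n+1}=u_n\cup\Err(B^{u_n})$. Each $u_n$ is a finite subset of $C$ and belongs to $N$.

By density there is $(w,B)\in H$ with $t\subseteq w$ and with $B\subseteq B^u$ everywhere for all $u\subseteq w$. By induction $u_n\subseteq w$ for all $n$, so the sequence stabilizes at some $u$. Then $\Err(B^u)\subseteq u$. This implies that $u$ is initial and $\Err(A^u)\subseteq u$. By (P4), $(u,A^u)\in H$.
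\end{proof}

Suppose $N\ne M$ is closed and generating. Then $N$ omits an ordinal of $M$. Let $\mu$ be the least such ordinal. Some name in $N$ has value $\mu$, so $N$ contains an ordinal above $\mu$. Let $\beta$ be the least one. Thus $N\cap\beta=\mu$.

\begin{lemma}\label{crit}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] If $\tau\in N$ is a $P_\beta$-name and $\tau^H\in M$, then $\tau^H\in N$.
\item[(ii)] $\beta\in\Delta$ and $\mu\in C_\beta$.
\item[(iii)] If a set in $D_\beta$ has a $P_\beta$-name in $N$, then it contains $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $Y\in N$ with $|Y|^M<\beta$ has size less than $\mu$, and so is a subset of $N$. In particular no such $Y$ is cofinal in $\beta$. Hence $\beta$ is regular and uncountable in $M$.

(i) We may assume that $\tau$ is forced to lie in the ground model. By Lemmas~\ref{bound} and~\ref{meet}, a condition in $N\cap H$ forces $\tau\in\check Y$ for some $Y$ of size less than $\beta$. By elementarity we can take $Y\in N$, and then $Y\subseteq N$.

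(ii) Take $\tau\in N$, forced to be below $\beta$, with $\tau^H=\mu$. If $\beta\notin\Delta$, then (P5) and Lemma~\ref{meet} give a $P_\beta$-name in $N$ for $\mu$, contradicting (i). So $\beta\in\Delta$.

Apply Lemma~\ref{meet} to the $*$-dense set from (P5) and to $t=\{\beta\}\times(C_\beta\cap\mu)$. The resulting stem $u$ lies in $N$, so $u_\beta=C_\beta\cap\mu$. If $\mu<\min(C_\beta\setminus u_\beta)$, we again obtain a $P_\beta$-name in $N$ for $\mu$. Hence $\mu\in C_\beta$.

(iii) We may assume that the name is forced to be in $\dot D_\beta$. If the set omitted $\mu$, then $(\beta,\mu)\notin N$ would be an error of a constraint in $N$.
\end{proof}

The ordinal $\mu$ may also occur in Prikry sequences at coordinates below $\beta$. We must add these coordinates to $N$ together with $\mu$. For any cardinal $\kappa$ and $\nu<\kappa$, put
\[e_\kappa(\nu)=\{\gamma\in\Delta\cap\kappa:\nu\in C_\gamma\}.\]
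This set is finite by \eqref{R}. For a normal measure $D$ on $\kappa$ in $V[G_\kappa]$, put
\[E(D)=\bigl\{Y\in V: Y\subseteq\kappa\times[\kappa]^{<\omega}\text{ and }\{\nu:(\nu,e_\kappa(\nu))\in Y\}\in D\bigr\}.\]
By Theorem~\ref{restrict} with $\delta=\rho=\kappa$, we have $E(D)\in V$.

Let $\Sigma(\kappa)$ be the assertion that $P_\kappa$ forces the following for every normal measure $D$ on $\kappa$.
\begin{enumerate}
\item[($\Sigma1$)] The ultrapower embedding of $V$ by $E(D)$ is a finite iteration by normal measures.
\item[($\Sigma2$)] If $f\in V$ maps $\kappa\times[\kappa]^{<\omega}$ to constraints of $P_\kappa$, then for $D$-almost all $\nu$, every error of $f(\nu,e_\kappa(\nu))$ has value at most $\nu$.
\end{enumerate}
This is a first-order assertion, since ($\Sigma1$) says that $E(D)$ is isomorphic to a finite iterated sum of normal measures.

\begin{lemma}\label{step}
Let $N,\mu,\beta$ be as in Lemma~\ref{crit}, and assume $M\models\Sigma(\beta)$. Put $e=e_\beta(\mu)$ and
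\[N'=\{f(\mu,e):f\in N,\ \operatorname{dom}f=\beta\times[\beta]^{<\omega}\}\prec M.\]
\begin{enumerate}
\item $E=E(D_\beta)$ belongs to $N$. The natural map between the transitive collapses of $N$ and $N'$ is the ultrapower by the collapse of $E$. It is a finite iteration by normal measures.
\item Every error of a constraint in $N'$ lies in $N$ or in $(e\cup\{\beta\})\times\{\mu\}$. In particular, $N'$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $E$ lies in $M$ and has a $P_\beta$-name in $N$, so $E\in N$ by Lemma~\ref{crit}(i). By Lemma~\ref{crit}(iii), $(\mu,e)\in Y$ for every $Y\in E\cap N$. So $E\cap N$ is the ultrafilter derived from $(\mu,e)$, which identifies the map as the ultrapower. Now use ($\Sigma1$) and $N\prec M$.

(2) Let $(\gamma,\nu)$ be an error of $f(\mu,e)$, where $f\in N$ takes constraints as values.

If $\gamma>\beta$, it is an error of the intersection above $\beta$ of all values of $f$. That constraint is in $N$, so the error is in $N$.

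Suppose $\gamma=\beta$. The diagonal intersection of the sets $(f(\xi,e_\beta(\xi))_\beta)^H$, $\xi<\beta$, has a name in $N$ that is forced to be in $\dot D_\beta$. If $\nu>\mu$, then this intersection omits $\nu$, so $\nu\in N$ by closedness. This is impossible, as $N\cap\beta=\mu$. Hence $\nu\le\mu$.

Suppose $\gamma<\beta$. Consider the set of $\xi<\beta$ such that all errors of $f(\xi,e_\beta(\xi))\res\beta$ have value at most $\xi$. It belongs to $D_\beta$ by ($\Sigma2$), and it has a name in $N$. By Lemma~\ref{crit}(iii) it contains $\mu$. So again $\nu\le\mu$.

In the last two cases, if $\nu=\mu$ then $\gamma\in e\cup\{\beta\}$. If $\nu<\mu$, then $(\gamma,\nu)$ is an error of $R^\nu\in N$, so it lies in $N$.
\end{proof}

We now return to the iteration in $V$ and prove $\Sigma(\kappa)$.

\begin{prop}\label{normal}
$\Sigma(\kappa)$ holds for all $\kappa$. Moreover, let $D$ be a normal measure on $\kappa$ in $V[G_\kappa]$, with ultrapower $j:V[G_\kappa]\to M[H]$. Put
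\[e=j(e_\kappa)(\kappa),\qquad\eta=\max(e\cup\{\kappa\}).\]
Then the $V$-ultrafilter $U$ on $\kappa$ derived from $\eta$ is a normal measure in $V$. The hull $N(\eta)$ is generating, and its constraints have no errors with coordinate $\ge\kappa$.
\end{prop}

\begin{proof}
We use induction on $\kappa$, and may assume $\Delta\subseteq\kappa$. Fix $D$; if there is none, there is nothing to prove. Call a point of $\hC=j(C)$ \emph{high} if its coordinate is at least $\kappa$. By \eqref{old},
\begin{equation}\label{high}
\text{no high point is an error of $j(A)$, for any constraint $A\in V$.}
\end{equation}
Taking $A=R^\nu$ for $\nu<\kappa$, we see that high points have value at least $\kappa$. In particular $\kappa\notin j(\Delta)$, and $\kappa=\min\hC_\gamma$ for $\gamma\in e$.

The same observation applies to each $D_\alpha$ in place of $D$. By \L o\'s's theorem it shows that
\[K_\alpha=\{\nu<\alpha: C_\gamma\cap\nu=\emptyset\text{ for all }\gamma\in\Delta\cap[\nu,\alpha)\}\]
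is forced to be in $\dot D_\alpha$. Names for these sets form a constraint $K\in V$.

\medskip\noindent\emph{Claim 1. If $(\gamma,\nu)\in\hC$ and $\gamma>\eta$, then $\nu>\eta$.}

We have $\nu>\kappa$, because $\gamma\notin e$. If $\nu\le\eta$, then $\eta\in e\cap[\nu,\gamma)$ and $\kappa\in\hC_\eta\cap\nu$. So $(\gamma,\nu)$ is an error of $j(K)$, contradicting \eqref{high}.

\medskip\noindent\emph{Claim 2. $N(\eta)\cap\eta=\kappa$, and $U$ is a normal measure in $V$.}

Let $f\in V$ be regressive on $\kappa$. We show that $j(f)(\eta)<\kappa$. This is clear if $\eta=\kappa$. Otherwise apply \eqref{high} to the point $(\eta,\kappa)$ and the constraint $A_\alpha=\alpha\setminus(f(\alpha)+1)$. This gives the first assertion and normality. By Theorem~\ref{restrict}, $U\in V$.

\medskip\noindent\emph{Claim 3. Constraints in $N(\eta)$ have no high errors.}

Let $B=j(f)(\eta)$, where $f\in V$ maps $\kappa$ to constraints. For each $\alpha\in\Delta$ there are fewer than $\kappa$ possibilities for $f(\xi)_\alpha$. So, by normality of $U$, there is a constraint $A^0$ with $f(\xi)\res\xi=A^0\res\xi$ for $U$-almost all $\xi$. Let $A^1_\alpha=f(\alpha)_\alpha$. Let $A^2_\alpha$ name the diagonal intersection of the $f(\xi)_\alpha$ for $\xi<\alpha$.

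An error of $B$ with coordinate below $\eta$ is an error of $j(A^0)$. One with coordinate $\eta$ is an error of $j(A^1)$. By Claim 1, one with coordinate above $\eta$ is an error of $j(A^2)$. Now apply \eqref{high}.

\medskip
Points that are not high belong to $j[V]$, so $N(\eta)$ is closed. Either $\kappa=\eta$ or $\kappa=\min\hC_\eta$, so $\kappa$ has a name in $N(\eta)$. Every element of $M$ has the form $j(g)(\kappa)$ with $g\in V[G_\kappa]$, so $N(\eta)$ is generating.

It remains to prove ($\Sigma1$) and ($\Sigma2$). The ultrapower of $V$ by $E(D)$ is the collapse of $N(\kappa,e)$. By \L o\'s's theorem, ($\Sigma2$) says that errors of constraints in $N(\kappa,e)$ have value at most $\kappa$. If $e=\emptyset$, both statements follow from Claims 2 and 3.

Suppose $e\neq\emptyset$. Then $\eta\in j(\Delta)$, so $M\models\Sigma(\eta)$ by the induction hypothesis and elementarity. Apply Lemma~\ref{step} to $N=N(\eta)$. By Claim 2 we have $\mu=\kappa$ and $\beta=\eta$, so $N'=N(\kappa,e)$. Part (1) of that lemma and Claim 2 give ($\Sigma1$). By \eqref{R} and Claim 3, $N(\eta)$ contains no high points. So part (2) gives ($\Sigma2$).
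\end{proof}

Proposition~\ref{normal} is a theorem of ZFC, so the hypothesis $M\models\Sigma(\beta)$ in Lemma~\ref{step} always holds.

\begin{thm}\label{hull}
If $N\prec M$ is closed and generating, then the inverse of the transitive collapse of $N$ is an iteration by normal measures with last model $M$.
\end{thm}

\begin{proof}
Let $N_0=N$. As long as $N_\xi\ne M$, let $N_{\xi+1}=N_\xi'$ be given by Lemma~\ref{step}. Take unions at limits. Each $N_\xi$ is closed and generating. The least omitted ordinals $\mu_\xi$ increase strictly, and they lie below $\sup\Delta$ by Lemma~\ref{crit}(ii). So $N_\xi=M$ for some $\xi$.

Pass to transitive collapses. Each successor step is a finite iteration by normal measures, and each limit step is a direct limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Theorem~\ref{restrict}. Take $s$ from Proposition~\ref{finite}. The hull $N(a,s)$ is closed, since it includes $s\cup j[C]$. It is generating, since every element of $M$ has the form $j(\dot f)^H(a)$ with $\dot f\in V$.

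Let $U$ be the $V$-ultrafilter on $X\times S_{\rho+1}$ derived from $(a,s)$. It is $\delta$-complete, and $U\in V$ by Theorem~\ref{restrict}. The factor map $k:M_U\to M$ has range $N(a,s)$ and satisfies $k\circ j_U=j\res V$. By Theorem~\ref{hull}, $k$ is an iteration by normal measures.
\end{proof}

\begin{prop}\label{definable}
In Theorem~\ref{A}, suppose that $\vec E=\langle E(D_\alpha):\alpha\in\Delta\rangle$ belongs to $V$. Then $j_W\res V$ is definable in $V$ from parameters.
\end{prop}

\begin{proof}
Consider the hulls $N_\xi$ starting from $N(a,s)$. Let $k_\xi:M_\xi\to M$ invert their collapses, and put $j_\xi=k_\xi^{-1}\circ j\res V$ and $c_\xi=k_\xi^{-1}[\hC\setminus j[C]]$. By \eqref{R}, every point of $\hC$ in $N_\xi$ is an error of a constraint in $N_\xi$. In particular $c_0=k_0^{-1}(s)$, which is finite.

If $N_\xi\ne M$, then $\mu_\xi$ is the least $\gamma\in j_\xi(\Delta)\setminus j_\xi[\Delta]$ at which $c_\xi$ has only finitely many points. Indeed, $N_\xi$ contains all points with coordinate below $\mu_\xi$, but only finitely many points of $\hC$ with coordinate $k_\xi(\mu_\xi)$. If $N_\xi=M$, there is no such $\gamma$.

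By Lemma~\ref{step}, the map $i:M_\xi\to M_{\xi+1}$ is the ultrapower by $j_\xi(\vec E)_{\mu_\xi}$. Writing $[\id]=(\mu_\xi,\bar e)$ in this ultrapower, we also have
\[c_{\xi+1}=i[c_\xi]\cup\bigl((\bar e\cup\{i(\mu_\xi)\})\times\{\mu_\xi\}\bigr).\]
At limits, $c_\xi$ is the union of the images of the earlier sets. This recursion uses only $U$, $c_0$ and $\vec E$, so it can be carried out in $V$.
\end{proof}

\section{The classification}\label{s:class}

Let $U\in V$ be a countably complete ultrafilter on a set $Z$. Call $U$ \emph{$\Delta$-small} if, in $V$, for each $\alpha\in\Delta$, every function from $Z$ to a set of size $2^\alpha$ takes fewer than $\alpha$ values on a set in $U$. This is automatic if $\Delta\subseteq\kappa$ and $U$ is $\kappa$-complete.

Let $\sigma$ be a stem of $j_U(P)$ whose support is disjoint from $j_U[\Delta]$. Let $F_\sigma$ be the set of conditions $(j_U(u)\cup\sigma,B)\in j_U(P)$ for which there is a \emph{witness} $(u,A)\in G$ with
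\[j_U(A)\subseteq B\quad\text{at every coordinate in }j_U[\Delta].\]
Call $\sigma$ \emph{admissible} if, for every $p\in G$, some member of $F_\sigma$ extends $j_U(p)$. The empty stem is admissible, since $j_U[G]\subseteq F_\emptyset$. With $\dot Y$ ranging over names for subsets of $Z$, define
\[U^\sigma=\{\dot Y^G:\text{some }r\in F_\sigma\text{ forces, over $M_U$, that }[\id]_U\in j_U(\dot Y)\}.\]

\begin{lemma}[ZFC]\label{exist}
Let $U$ be $\delta$-complete and $\Delta$-small. Then $F_\sigma$ meets every $*$-dense subset of $j_U(P)$ in $M_U$. If $\sigma$ is admissible, then $F_\sigma$ is directed, and $U^\sigma$ is a $\delta$-complete ultrafilter of $V[G]$ extending $U$.
\end{lemma}

\begin{proof}
Let $\mathcal D\in M_U$ be $*$-dense, and let $(u,A)\in P$. Choose $B$ with $(j_U(u)\cup\sigma,B)\in\mathcal D$. For $\alpha\in\Delta$ there are at most $2^\alpha$ nice names for members of $\dot D_\alpha$. So $B_{j_U(\alpha)}\in j_U(Y_\alpha)$ for a set $Y_\alpha$ of fewer than $\alpha$ such names. Intersect $A_\alpha$ with the members of $Y_\alpha$. This gives $(u,A')\le(u,A)$ with $j_U(A')\subseteq B$ on $j_U[\Delta]$. By genericity, $F_\sigma$ meets $\mathcal D$.

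Assume $\sigma$ is admissible. For $n=1,2$, let $r_n=(j_U(u_n)\cup\sigma,B^n)\in F_\sigma$ have witness $p_n=(u_n,A^n)$. Choose $r=(j_U(u)\cup\sigma,B)\in F_\sigma$ below both $j_U(p_n)$, with witness $(u,A)$. Then $u\supseteq u_1\cup u_2$. By (P4), the condition $(u,A\cap A^1\cap A^2)$ is in $G$. It witnesses that
\[r'=(j_U(u)\cup\sigma,\ B\cap B^1\cap B^2)\in F_\sigma.\]
The points that $r'$ adds to the stem of $r_n$ have coordinates in $j_U[\Delta]$. As $r'\le j_U(p_n)$, they are forced into $j_U(A^n)$, and hence into $B^n$. So $r'\le r_1,r_2$.

Directedness and admissibility show that the definition of $U^\sigma$ does not depend on the choice of names, and that $U^\sigma$ is a proper filter extending $U$.

Let $\dot f$ name a function $Z\to\nu$, where $\nu<\delta$. The embedding $j_U$ fixes $P_{\nu+1}$ and its elements. By (P1), some member of $F_\sigma$ forces $j_U(\dot f)([\id]_U)$ to equal a $P_{\nu+1}$-name. That name is decided by $j_U(p)$ for some $p\in G$. So $\dot f^G$ is constant on a set in $U^\sigma$. Hence $U^\sigma$ is a $\delta$-complete ultrafilter.
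\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) One direction is Lemma~\ref{exist}. For the other, let $W,s,U,k$ be as in the proof of Theorem~\ref{A}. Let $W'$ be the $V[G]$-ultrafilter derived from $(a,s)$. Then $W'$ is isomorphic to $W$, and $U=W'\cap V$ is $\Delta$-small by Lemma~\ref{small}. Put $\sigma=k^{-1}(s)$. By \eqref{old}, its support is disjoint from $j_U[\Delta]$.

We claim that $k[F_\sigma]\subseteq H$. Let $r=(j_U(u)\cup\sigma,B)$ have witness $(u,A)$. The errors of $k(B)\in N(a,s)$ lie in $s\cup j[C]$. Those in $j[C]$ are errors of $j(A)$, so they lie in $j(u)$. Also $s$ is initial: if $(\gamma,\nu)\in s$, then the earlier points of $\hC$ at $\gamma$ are errors of $R^\nu\in N(a,s)$, so they lie in $s$. By (P4), $k(r)=(j(u)\cup s,k(B))\in H$.

Let $p\in G$. By (P4) and Lemma~\ref{exist}, some $r\in F_\sigma$ extends $j_U(p)$ or is incompatible with it. Both $k(r)$ and $j(p)$ are in $H$, so the first alternative holds. Thus $\sigma$ is admissible. The claim also gives $U^\sigma\subseteq W'$, so $U^\sigma=W'$.

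(2) If $W$ extends $U$, then $j_U(\alpha)\le j_W(\alpha)=\alpha$ for $\alpha\in\Delta$, by Lemma~\ref{small}.

Conversely, suppose $j_U$ fixes each $\alpha\in\Delta$. We check that $U$ is $\Delta$-small, so that $U^\emptyset$ extends it. The case $\alpha>\rho$ is trivial. If $\alpha\le\delta$, then $j_U$ is the identity on $\alpha+1$, so $U$ is $(2^\alpha)^+$-complete. In the remaining case $2^\alpha=\alpha^+$. Here $j_U$ fixes $\alpha^+$ and $\alpha$, so it is continuous at both. Continuity at $\alpha^+$ reduces a function into $\alpha^+$ to at most $\alpha$ values on a set in $U$, and continuity at $\alpha$ reduces it to fewer than $\alpha$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By (P1), $V[G]$ and $V[G_\kappa]$ have the same normal measures on $\kappa$. So for the bijection we may assume $\Delta\subseteq\kappa$. Let $d(\alpha)=\min C_\alpha$. For a normal measure $U\in V$ on $\kappa$, put
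\[U^\times=U^\emptyset\ \text{ if }\Delta\notin U,\qquad U^\times=d_*U^\emptyset\ \text{ if }\Delta\in U.\]
This agrees with \cite{BN,Ka}, since the conditions $j_U(p)^{-\kappa}$ used there belong to $F_\emptyset$.

Let $D\in V[G]$ be a normal measure on $\kappa$, and let $e,\eta,U$ be as in Proposition~\ref{normal}. The argument for Theorem~\ref{B}(1), with $\eta$ in place of $a$ and $s=\emptyset$, shows that the $V[G]$-ultrafilter derived from $\eta$ is $U^\emptyset$. If $e=\emptyset$, then $\eta=\kappa$ and $\Delta\notin U$. Otherwise $\Delta\in U$ and $\kappa=j(d)(\eta)$. In both cases $D=U^\times$.

Conversely, let $U\in V$ be a normal measure on $\kappa$. Then $j_U(P)_\kappa=P$, and $j_U(p)\res\kappa=p$ for $p\in P$. Let $\dot f$ name a regressive function $f$. Apply (P5) in $M_U$, with $\beta=\kappa$, to $j_U(\dot f)(\kappa)$. The resulting $*$-dense set contains a member of $F_\emptyset$, whose stem is empty at $\kappa$. The corresponding name $\tau'$ is decided by a member of $j_U[G]$.

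Therefore, if $\Delta\notin U$, then $f$ is constant modulo $U^\emptyset$. If $\Delta\in U$, the same holds provided that $f<d$ modulo $U^\emptyset$. Since $d$ is finite-to-one by \eqref{R}, $U^\times$ is a normal measure in both cases.

The condition $(\emptyset,R^\kappa)$ belongs to $F_\emptyset$. So for $U^\emptyset$-almost all $\xi$, no $C_\gamma$ with $\gamma>\xi$ meets $\xi+1$. If $\Delta\notin U$, this gives $e_\kappa(\xi)=\emptyset$ almost everywhere. If $\Delta\in U$, it gives $\xi=\max e_\kappa(d(\xi))$ almost everywhere. In both cases Proposition~\ref{normal}, applied to $U^\times$, returns $U$. So the map is a bijection.

Finally let $\Delta$ be arbitrary. Let $j$ be the ultrapower of $V[G]$ by $U^\times$, and define $\eta$ as before. By Proposition~\ref{normal} and \L o\'s's theorem, constraints in $N(\eta)$ have no errors with coordinate in $[\kappa,j(\kappa))$. Also $j(\kappa)\notin j(\Delta)$. Errors with coordinate above $j(\kappa)$ lie in $j[C]$, as in the last paragraph of the proof of Proposition~\ref{finite}. So $N(\eta)$ is closed. It is generating as before, and its collapse is $M_U$. Apply Theorem~\ref{hull}.
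\end{proof}

\section{An ultrafilter with many extensions}

\begin{proof}[Proof of Theorem~\ref{D}]
Work first in $V$. Let $X$ be the set of functions $x$ with $\operatorname{dom}x\in[\Delta]^{<\kappa}$ and $x(\alpha)<\alpha$ for all $\alpha\in\operatorname{dom}x$. Then $|X|=\kappa$.

Since $\kappa^{<\kappa}=\kappa$, Hausdorff's theorem gives a $\kappa$-independent family $\langle I_\zeta:\zeta<2^\kappa\rangle$ of subsets of $\Delta$. That is, writing $I^0=I$ and $I^1=\Delta\setminus I$, every intersection of fewer than $\kappa$ sets $I_\zeta^{\varepsilon(\zeta)}$ with distinct indices has size $\kappa$. Let $\mathcal I$ consist of these intersections with an arbitrary bounded set removed.

Consider the sets
\[\{x:\forall\alpha\in\operatorname{dom}x\ \ x(\alpha)\in A_\alpha\}\quad\Bigl(A\in\prod_{\alpha\in\Delta} U_\alpha\Bigr),\qquad\{x:\operatorname{dom}x\cap I\ne\emptyset\}\quad(I\in\mathcal I).\]
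Fewer than $\kappa$ of them always have a common element. So some $\kappa$-complete ultrafilter $U$ on $X$ contains them all.

Let $Z=\{(x,\alpha):x\in X,\ \alpha\in\operatorname{dom}x\}$. For $Y\in U$ and $I\in\mathcal I$, the set $Z\cap(Y\times I)$ is nonempty. So for each $\varepsilon:2^\kappa\to2$ there is a $\kappa$-complete ultrafilter $U(\varepsilon)$ on $Z$ whose first projection is $U$, and whose second projection is uniform and contains every $I_\zeta^{\varepsilon(\zeta)}$.

Fix $\varepsilon$. Write $j=j_{U(\varepsilon)}$ and $[\id]=(x^*,\alpha^*)$, so that $\alpha^*\ge\kappa$. Put $\sigma=\{(\alpha^*,x^*(\alpha^*))\}$. Its support is disjoint from $j[\Delta]=\Delta$.

We check that $\sigma$ is admissible. Let $(u,A)\in G$. Discreteness gives $|P_\alpha|<\alpha$ for $\alpha\in\Delta$. So there is $A'\in\prod_\alpha U_\alpha$ in $V$ with $\Vdash\check A'_\alpha\subseteq A_\alpha$ for all $\alpha$. By the choice of $U$, $x^*(\alpha^*)\in j(A')_{\alpha^*}$. Hence $(u\cup\sigma,j(A))$ is a member of $F_\sigma$ extending $j(u,A)$.

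By Lemma~\ref{exist}, the first projection $W_\varepsilon$ of $U(\varepsilon)^\sigma$ is a $\kappa$-complete extension of $U$. It remains to recover $\varepsilon$ from $W_\varepsilon$.

Let $B_\gamma=\gamma\setminus\{x^*(\gamma)\}$ for $\gamma\in\operatorname{dom}x^*\setminus\kappa$. Then $(\sigma,B)\in F_\sigma$, and this condition forces that $\alpha^*$ is the largest $\gamma\in\operatorname{dom}x^*$ with $x^*(\gamma)\in\dot C_\gamma$. So $U(\varepsilon)^\sigma$ concentrates on the graph of the partial function
\[h(x)=\max\{\gamma\in\operatorname{dom}x:x(\gamma)\in C_\gamma\},\]
which does not depend on $\varepsilon$. Thus $I_\zeta^{\varepsilon(\zeta)}\in h_*W_\varepsilon$ for all $\zeta$, and the $W_\varepsilon$ are pairwise distinct. By (P2), the value of $2^{2^\kappa}$ is the same in $V$ and $V[G]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKP} A.~W. Apter, E. Kaplan and A. Poveda, \emph{The number of measures on very large measurable cardinals}, arXiv:2603.11710 (2026).
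\bibitem{BG} T. Benhamou and G. Goldberg, \emph{Applications of the Magidor iteration to ultrafilter theory}, Forum Math. Sigma 14 (2026), e61; arXiv:2412.09683.
\bibitem{BN} O. Ben-Neria, \emph{Forcing Magidor iteration over a core model below $0^{\P}$}, Arch. Math. Logic 53 (2014), 367--384.
\bibitem{Gi} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.
\bibitem{GK1} M. Gitik and E. Kaplan, \emph{On restrictions of ultrafilters from generic extensions to ground models}, J. Symbolic Logic, published online 2021.
\bibitem{GK2} M. Gitik and E. Kaplan, \emph{Non-stationary support iterations of Prikry forcings and restrictions of ultrapower embeddings to the ground model}, Ann. Pure Appl. Logic 174 (2023), 103164.
\bibitem{GK3} M. Gitik and E. Kaplan, \emph{On fresh sets in iterations of Prikry type forcing notions}, arXiv:2403.01617 (2024).
\bibitem{Ka} E. Kaplan, \emph{The Magidor iteration and restrictions of ultrapowers to the ground model}, Israel J. Math. 265 (2025), 605--660; arXiv:2202.04980.
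\bibitem{KP} K. Kunen and K. Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic 36 (1971), 650--652.
\bibitem{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal? or A study on identity crises}, Ann. Math. Logic 10 (1976), 33--57.
\end{thebibliography}

\end{document}
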